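\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathrm R}
\newcommand{\h}{\mathrm H}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\shom}{\mathscr H\!om}
\newcommand{\send}{\mathscr E\!nd}
\newcommand{\dctf}{D^b_{\mathrm{ctf}}}
\newcommand{\pr}{\mathrm{pr}}
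\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tw}{\langle d\rangle}
\newcommand{\Olog}{\Omega^1_{X/k}(\log D)}
\DeclareMathOperator{\dt}{dimtot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title{Compact supports and the conductor formula for clean sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Hu's conductor formula for isoclinic clean sheaves on a variety fibered over a curve. The class of the diagonal is pushed forward, with compact supports, from the dilatation of Abbes and Saito. The argument needs no restriction on the rank or on the horizontal divisor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Hu expressed the conductor of the cohomology of a clean sheaf in terms of its logarithmic characteristic cycle (\cite{hu} 1.3), extending a result of Tsushima in rank one (\cite{ts2} 5.9). We give a much shorter proof of this formula. The proof also removes Hu's assumption that the sheaf has rank one or that the boundary has no horizontal component.

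\subsection{}\label{setting}
Fix a perfect field $k$ of characteristic $p>0$, a prime $\ell\neq p$ and an Artinian local $\mathbb Z_\ell$-algebra $\La$. Consider a smooth connected curve $Y$ over $k$ with a closed point $y$, a smooth connected $k$-scheme $X$ of dimension $d$, and a proper flat morphism $f:X\to Y$ which is smooth over $W=Y-\{y\}$. Write $V=f^{-1}(W)$ and $S=f^{-1}(y)_{\mathrm{red}}$. Let $D\supset S$ be a simple normal crossing divisor on $X$ whose restriction to $V$ has simple normal crossings relative to $W$. Write $j:U=X-D\to X$ for the inclusion and $f_U:U\to W$ for the restriction of $f$.

Let $\sF$ be a locally constant sheaf of free $\La$-modules of rank $r$ on $U$, subject to two conditions:
\begin{itemize}
\item[(i)] its ramification along $D\cap V$ is tame;
\item[(ii)] it is isoclinic and clean along $D$, and its conductor is an effective divisor $R$ supported in $S$ (\cite{rc} 8.10, 8.22, 8.23).
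\end{itemize}
The conventions are those of \cite{hu}: we work with torsion sheaves, so $\ell$ is nilpotent in $\La$, and the divisor $R$ has integral coefficients (\cite{hu} 6.9, 6.12, 8.1). The characteristic cycle of $\sF$ is a $d$-cycle on the logarithmic cotangent bundle $\mathrm T^*X(\log D)$. Its vertical part $CC^*(\sF)$ lies over $S$ and is recalled in \ref{cc}. Degrees of zero-cycles on $S$ are taken over $k(y)$, and $\bar\eta$ is a geometric generic point of a strict localization of $Y$ at $y$.

\begin{theorem}\label{main}
In the situation of {\rm\ref{setting}}, every section $s$ of $\mathrm T^*X(\log D)$ satisfies the equality in $\La$
\begin{equation}\label{formula}
\dt_y\R\Gamma_c(U_{\bar\eta},\sF)-r\cdot\dt_y\R\Gamma_c(U_{\bar\eta},\La)
=(-1)^{d+1}\deg(CC^*(\sF)\cap[s(X)]).
\end{equation}
\end{theorem}

Hu's theorem is this statement under the additional hypothesis that $D=S$ or $r=1$.

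\subsection{}
The proof in \cite{hu} passes through Tsushima's refined characteristic class and Tsushima's trace formula for that class. To compute the class, one pulls the identity of $j_!\sF$ back to a dilatation of $X\times X$. There it is compared with a product $e\cup[X]$, where $[X]$ is the class of the diagonal and $e$ extends $\id_\sF$.

This comparison requires two uniqueness statements on the dilatation. The first is the vanishing of the cohomology with support in the exceptional vector bundle. It is obtained from the groupoid structure of the dilatation, the additivity of all higher direct images and Fourier inversion (\cite{hu} 6.11, 6.13). The second is the injectivity of a change of supports, and it is the reason for the additional hypothesis (\cite{hu} 8.3, 8.8, 8.9).

\subsection{}
We go in the opposite direction. The support of $e\cup[X]$ is proper over $X\times X$, so this class has a direct image with compact supports. The complex in which the image lives can be computed fiber by fiber, and it vanishes over $R$ by the definition of cleanliness. As a result, the image is an endomorphism of $j_!\sF$. It is the identity because it is so on $U$ (\ref{key}).

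The localization at $y$ is treated in the same way. We localize the class $[X]$, which has constant coefficients, and push the result down to $Y\times Y$, where uniqueness is immediate (\ref{push}). Both uniqueness statements on the dilatation disappear, as do the refined characteristic class, its trace formula and localized Chern classes.

From higher-dimensional ramification theory we use only the definition of cleanliness and the construction of $CC^*(\sF)$. The other inputs are classical: the formalism of \cite{sga4} and \cite{sga5}, Abhyankar's lemma, the residual intersection formula, and, on curves, the Grothendieck--Ogg--Shafarevich formula and the Katz--Gabber extension. No result of \cite{hu} or \cite{ts2}, and no index or conductor formula in dimension greater than one, enters the proof of \ref{main}.

\subsection{}
The new point is the change of direction. The objects to which it is applied come from earlier work. The dilatation and the class $e\cup[X]$ are due to Abbes and Saito in rank one (\cite{as} \S4) and to Saito in general (\cite{saito} \S3). The tame part of \ref{vanishing} is a variant of (\cite{as} 2.2.4). Localizing a class by tensoring with the direct image from the complement of the diagonal is a device of (\cite{as} \S5), developed in \cite{ts1,ts2}. Using the diagonal of the base for this purpose is the idea behind the non-acyclicity class of Yang and Zhao \cite{yz}. Lemma \ref{residual} plays the role of (\cite{ks} 3.4.9) and (\cite{ts1} 3.7). The formula on curves \ref{curve} is known (\cite{ts2} 4.1, \cite{yz}). We include a proof, following the strategy that Saito \cite{micro} and Saito, Xiong and Yang \cite{sxy} use for microlocal characteristic cycles: treat the tame case, then globalize by Katz--Gabber.

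Conductor formulas for arbitrary constructible sheaves are now available \cite{cond,yz,sxy,bxy}. They are stated in terms of the characteristic cycle in the ordinary cotangent bundle, or of the non-acyclicity class. To deduce \ref{main} from these theories, one would still have to compare their invariants with the logarithmic cycle.

\subsection{}
Sections 2 and 3 fix the notation and recall standard facts. Section 4 contains the computation of the direct image, and Theorem \ref{main} is proved in \S5. Section 6 is a complement. It shows that the same argument gives Hu's formula for the refined characteristic class (\cite{hu} 8.2), again without the additional hypothesis.

\section{Notation}

\subsection{}\label{notation}
Schemes are separated and of finite type over $k$, and products are taken over $k$. We view $X$ as a closed subscheme of $X\times X$ through the diagonal $\delta$. A sheaf is \emph{lisse} if it is locally constant and constructible. An object of $\dctf(X,\La)$ is lisse if its cohomology sheaves are. Tensor products are derived, and a pull-back of a complex is often denoted by the same letter as the complex.

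We write $\sK_X$ for the dualizing complex, $\mathbf D_X$ for the duality functor and $\sN\tw$ for $\sN(d)[2d]$. Thus $\sK_X=\La\tw$ if $X$ is smooth of pure dimension $d$. A cycle of codimension $d$ on a smooth scheme $P$, supported in $Z$, has a class in $\h^0_Z(P,\La\tw)$, denoted by the same symbol. For a morphism of smooth schemes, the class of the refined Gysin pull-back is the pull-back of the class (\cite{ks} 2.1.2).

\subsection{}
Let $M$ be a perfect complex of $\La$-modules with a continuous action of the local Galois group at a closed point $y$ of a smooth curve. Let $\mathfrak m$ be the maximal ideal of $\La$. The integer $\dt_yM$ is the alternating sum of $\dim+\mathrm{sw}_y$ over the cohomology groups of $M\otimes\La/\mathfrak m$. If the cohomology modules of $M$ are free, it equals the alternating sum of their ranks and Swan conductors.

\section{Preliminaries on cohomological correspondences}

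\subsection{}\label{operations}
Let $Z$ be a closed subset of a scheme $P$, and $\La_Z$ the constant sheaf on $Z$ extended by zero. For a complex $\sN$ on $P$ we have $\h^0_Z(P,\sN)=\Hom(\La_Z,\sN)$. We use two operations on these groups. Both are functorial in $\sN$ and compatible with enlarging the support.

Suppose that $h:P\to P'$ is a morphism whose restriction to $Z$ is proper. Applying $\R h_!$ and composing with $\La_{h(Z)}\to\R h_*\La_Z=\R h_!\La_Z$ gives
\begin{equation*}
h_!:\h^0_Z(P,\sN)\to\h^0_{h(Z)}(P',\R h_!\sN).
\end{equation*}

Suppose next that $X$ is a closed subscheme of $P$ containing $Z$, that $\sG$ is a complex on $P$, and that $e:\La_X\to\sG|_X$ is a morphism. For $\xi\in\h^0_Z(P,\sN)$, define $e\cup\xi\in\h^0_Z(P,\sG\otimes\sN)$ as the composite
\begin{equation*}
\La_Z\xrightarrow{\ e\ }\sG\otimes\La_Z\xrightarrow{1\otimes\xi}\sG\otimes\sN.
\end{equation*}
If $\tr:\sG\to\La_X$ is a morphism such that $\tr\circ e$ is multiplication by $r$, then the bifunctoriality of the tensor product gives
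\begin{equation}\label{trace}
\tr(e\cup\xi)=r\cdot\xi|_X\quad\text{in }\h^0_Z(X,\sN|_X).
\end{equation}

\subsection{}\label{kernel}
For $\sA\in\dctf(X,\La)$, consider the complex on $X\times X$ (\cite{sga5} III 3.1.1)
\begin{equation*}
\sH_\sA=\R\shom(\pr_2^*\sA,\R\pr_1^!\sA)\cong\sA\boxtimes\mathbf D_X\sA.
\end{equation*}
One has $\h^0_X(X\times X,\sH_\sA)=\End(\sA)$, and we denote by $1_\sA$ the class of the identity. Evaluation defines a morphism $\ev_\sA:\sH_\sA\to\delta_*\sK_X$. The following properties are standard (\cite{sga5} III 3.3, 3.7, 4.4; see also \cite{as} \S\S1.2, 2.1).
\begin{itemize}
\item[(a)] If $X$ is smooth of pure dimension $d$ and $\sA$ is lisse, then $\sH_\sA=\R\shom(\pr_2^*\sA,\pr_1^*\sA)\tw$. In this case $1_\sA=\id_\sA\cup[X]$, and $\ev_\sA$ is given by the trace.
\item[(b)] For an open immersion $j:U\to X$ and $\sF\in\dctf(U,\La)$, the K\"unneth formula gives $\sH_{j_!\sF}=(j\times1)_!\R(1\times j)_*\sH_\sF$.
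\item[(c)] Let $f:X\to Y$ be proper and $\sB=\R f_*\sA$. The K\"unneth formula and duality identify $\R(f\times f)_*\sH_\sA$ with $\sH_\sB$. Then $(f\times f)_!1_\sA=1_\sB$, and $\ev_\sB$ is the composite of $\R(f\times f)_*\ev_\sA$ with the map induced by $\R f_*\sK_X\to\sK_Y$.
\end{itemize}
When $Y$ is a point, (c) is the Lefschetz formula: the class $\ev_\sA(1_\sA)\in\h^0(X,\sK_X)$ has degree $\chi(X_{\bar k},\sA)$.

\section{Clean sheaves and direct images with compact supports}

\subsection{}\label{product}
In this section $X$ is smooth of pure dimension $d$, and $D$ is a union of smooth divisors $D_i$ $(i\in I)$ crossing normally. The $D_i$ need not be connected, so the setting is stable under extension of $k$. We put $U=X-D$, with inclusion $j$, and we fix $R=\sum r_iD_i$ with integers $r_i\geqslant0$.

Let $P_0\to X\times X$ be the scheme defined locally as follows. Near a point $(x_1,x_2)$, choose an equation $a_i$ of $D_i$ in the first factor and an equation $b_i$ of $D_i$ in the second. Then $P_0$ is the subscheme of $X\times X\times\A^I$ given by
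\begin{equation*}
b_i=v_ia_i\qquad(i\in I).
\end{equation*}
Other choices multiply the $v_i$ by units. If $J=\{i:x_2\in D_i\}$, the morphism
\begin{equation}\label{chart}
(\pr_1,(v_i)_{i\in J}):P_0\to X\times\A^J
\end{equation}
is smooth above a neighborhood of $(x_1,x_2)$. Indeed, up to an open immersion, it is the base change by $(v_ia_i)_{i\in J}$ of the morphism $(b_i)_{i\in J}$ to $\A^J$, which is smooth near $x_2$.

The locus where all the $v_i$ are invertible is the framed self-product of (\cite{rc} 5.22). The diagonal lifts to a closed immersion of $X$ into $P_0$, given by $v_i=1$ when the same equations are used in both factors. Its conormal sheaf is $\Olog$.

\subsection{}\label{dilatation}
Consider the open subscheme of $P_0$ where $v_i$ is invertible for every $i$ with $r_i>0$. The two pull-backs of $R$ agree on it. Let $P_R$ be its dilatation along $X$ of thickening $R$: if $w_1,\dots,w_d$ locally generate the ideal of $X$ and $\rho$ is an equation of $R$, one adjoins the functions $w_1/\rho,\dots,w_d/\rho$. Denote the projections by
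\begin{equation*}
\varphi:P_R\to P_0\qquad\text{and}\qquad\pi:P_R\to X\times X.
\end{equation*}
The morphism $\pr_1:P_R\to X$ is smooth, and the new functions define a lifting $X\subset P_R$ of the diagonal. The divisor $E=\pr_1^{-1}(R)$ is a vector bundle over $R$, and $\varphi$ maps it onto $R\subset X\subset P_0$. The complement $P_R-E$ is the part of $P_0$ above $(X-R)\times(X-R)$.

Let $\iota:P_R^\circ\to P_R$ be the open subscheme where all the $v_i$ are invertible. It is the dilatation of the framed self-product studied in \cite{rc}. It contains $X$, $E$ and $\pi^{-1}(U\times U)=U\times U$. Finally, put
\begin{equation*}
z=\{c(\Olog^\vee)\,(1+c_1(\sO_X(R)))^{-1}\cap[R]\}_{\dim0}\in\CH_0(R).
\end{equation*}

\begin{lemma}\label{residual}
We have $\varphi^*[X]=[X]+\pr_1^*z$ in $\h^0_{X\cup E}(P_R,\La\tw)$.
\end{lemma}
\begin{proof}
The ideal of $\varphi^{-1}(X)$ is the product of $(\rho)$ and $(w_1/\rho,\dots,w_d/\rho)$. Hence the residual scheme to the divisor $E$ in $\varphi^{-1}(X)$ is $X$, which is regularly embedded of the expected codimension $d$. In this case the residual intersection formula (\cite{fulton} 9.2, 9.2.1) reads
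\begin{equation*}
\varphi^![X]=[X]+\{c(N)\,(1+c_1(\sO(E)))^{-1}\cap[E]\}_{\dim d},
\end{equation*}
where $N$ is the pull-back of the normal bundle of $X$ in $P_0$. On $E$, the objects $N$, $\sO(E)$ and $[E]$ are the pull-backs by $\pr_1$ of $\Olog^\vee$, $\sO_X(R)$ and $[R]$. It remains to take cycle classes (\ref{notation}).
\end{proof}

\subsection{}\label{conditions}
Let $\sF$ be a bounded complex of lisse sheaves of free $\La$-modules on $U$. We assume that the terms have constant ranks, with alternating sum $r$. Complexes are needed only in \ref{curve}; everywhere else $\sF$ may be taken to be a sheaf. With $j^{(R)}:U\times U\to P_R^\circ$ the inclusion, put
\begin{equation*}
\sH=j^{(R)}_*\shom(\pr_2^*\sF,\pr_1^*\sF),
\end{equation*}
where the underived direct image is applied term by term. The base change map $\alpha:\sH|_X\to j_*\send(\sF)$ is injective. Indeed, the inverse image of $U\times U$ in a strict localization of $P_R^\circ$ is connected, so a section of a lisse sheaf on it is determined by one stalk. Consider the following conditions.
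\begin{itemize}
\item[(C1)] The terms of $\sF$ are tamely ramified along $D-R$.
\item[(C2)] There is a section $e$ of $\sH|_X$, of degree $0$, with $\alpha(e)=\id_\sF$.
\item[(C3)] $\R\Gamma_c(E_{\bar x},\sH)=0$ for every geometric point $\bar x$ of $R$.
\end{itemize}
Here $D-R$ is the complement in $D$ of the support of $R$. The conditions are stable under algebraic extension of $k$. They hold in the following two cases.

(a) \emph{$\sF$ is an isoclinic clean sheaf with conductor $R$.} The conductor vanishes on $X-R$, which gives (C1). Cleanliness consists of two requirements (\cite{rc} 8.23; \cite{hu} 6.12). The first is that the ramification is bounded by $R+$, which is (C2). The second is that the support of the Fourier transform of $\sH|_E$ avoids the zero section of the dual bundle. This gives (C3), since the stalk of that transform at the origin above $\bar x$ is $\R\Gamma_c(E_{\bar x},\sH)$.

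(b) \emph{$R=0$ and the terms of $\sF$ are tame along $D$.} Only (C2) has to be checked. We use Abhyankar's lemma (\cite{sga1} XIII 5.3): on an \'etale neighborhood of a point $x$, a tame lisse sheaf is the pull-back, by equations of the $D_i$ through $x$, of a sheaf on $\Gm^J$ attached to a representation of the Kummer group $\mu_n^J$, with $p\nmid n$. \'Etale locally along $X\subset P_0$, the $v_i$ have $n$-th roots equal to $1$ on $X$. These roots identify the Kummer torsors of $(b_i)$ and $(a_i)$, hence $\pr_2^*\sF$ with $\pr_1^*\sF$. This gives $e$ locally, and the local sections glue because $\alpha$ is injective.

\subsection{}\label{cc}
We recall the cycle $CC^*(\sF)$ in case (a), taking the $D_i$ irreducible (\cite{saito} \S3.2). For $r_i>0$, the local monodromy representation along $D_i$ decomposes according to characters $\chi$ of the $r_i$-th graded piece of the logarithmic ramification filtration. Their multiplicities $n_\chi$ add up to $r$. By cleanliness, the refined Swan conductor of $\chi$ extends to a locally split injection $\sO(-R)\to\Olog$ over an integral scheme $D_\chi$, finite and surjective over $D_i$. Let $L_\chi$ be the total space of its image. Then $CC^*(\sF)$ is the direct image in $\mathrm T^*X(\log D)$ of
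\begin{equation*}
\sum_{i}\sum_\chi\frac{r_i\,n_\chi}{[D_\chi:D_i]}\,[L_\chi].
\end{equation*}
The intersection of a subbundle with any section is the top Chern class of the quotient bundle (\cite{fulton} 3.3, 6.3). We therefore have, as in (\cite{saito} 3.16),
\begin{equation}\label{ccz}
\begin{split}
CC^*(\sF)\cap[s(X)]&=r\,\{c(\Olog)\,(1-c_1(\sO_X(R)))^{-1}\cap[R]\}_{\dim0}\\
&=(-1)^{d-1}r\,z
\end{split}
\end{equation}
in $\CH_0(R)\otimes\mathbb Q$. So the right side of \eqref{formula} is the integer $r\deg z$.

\subsection{}\label{G}
For the rest of this section assume (C1)--(C3), and put
\begin{equation*}
\sG=\R\iota_*\sH\quad\text{on }P_R.
\end{equation*}
We have $\sG|_X=\sH|_X$. Since $\alpha$ is injective, $e$ is a cocycle and defines a morphism $e:\La_X\to\sG|_X$. Composing $\alpha$ with the trace $j_*\send(\sF)\to j_*\La=\La_X$ gives a morphism $\tr:\sG\to\La_X$, and $\tr\circ e=r$.

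The geometric fibers of $\pi$ are as follows. If $x_1$ or $x_2$ lies in $R$, the fiber over $(x_1,x_2)$ is $E_{x_1}$ when $x_1=x_2$ and is empty otherwise. If neither lies in $R$, the fiber is either empty or the affine space with coordinates $v_i$, for the indices $i$ with $x_1\in D_i$.

\begin{lemma}\label{vanishing}
{\rm(i)} Let $x_1,x_2$ be $\bar k$-points of $X-R$ with $x_1\in D_{i_0}$. If $L$ is a line of $\pi^{-1}(x_1,x_2)$ parallel to the $v_{i_0}$-axis, then $\R\Gamma_c(L,\sG)=0$.

{\rm(ii)} The complex $\R\pi_!\sG$ vanishes on $D\times X$.
\end{lemma}
\begin{proof}
(i) We may assume $k=\bar k$, treat the terms of $\sH$ one at a time, and replace the two factors $X$ by \'etale neighborhoods of $x_1$ and $x_2$. We use the smooth morphism \eqref{chart}. The index $i_0$ belongs to $J$, because the fiber is not empty. Single out the coordinate $v_{i_0}$ by writing
\begin{equation*}
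X\times\A^J=Z\times\A^1,\qquad X\times\Gm^J=Z^\circ\times\Gm.
\end{equation*}
Let $\iota':Z^\circ\to Z$ and $\iota'':\Gm\to\A^1$ be the inclusions. The line $L$ maps isomorphically onto a line $\{x\}\times\A^1$ with $x\in Z$.

By (C1) and Abhyankar's lemma at $x_2$, each term of $\pr_2^*\sF$ is attached to the $\mu_n^J$-torsor of $n$-th roots of the functions $b_i=v_ia_i$. So the term of $\shom(\pr_2^*\sF,\pr_1^*\sF)$ under consideration is the pull-back of a lisse sheaf on $U\times\Gm^J$. Let $\sM$ be the underived direct image of this sheaf on $X\times\Gm^J$. By smooth base change, we must show that $\R(\iota'\times\iota'')_*\sM$ has no compactly supported cohomology on $\{x\}\times\A^1$.

Let $q$ be the finite endomorphism of $Z\times\A^1$ that raises $v_{i_0}$ to the $n$-th power. It is a Galois \'etale covering over $Z^\circ\times\Gm$. The functions $v_{i_0}^na_{i_0}$ and $a_{i_0}$ have the same Kummer torsor. Using smooth base change again, we get $q^*\sM\cong\sM'\boxtimes\La$ for a sheaf $\sM'$ on $Z^\circ$.

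The \v Cech complex of this covering is a right resolution of $\sM$ whose terms are finite sums of copies of $q_*q^*\sM$. By the associated spectral sequence, we may replace $\sM$ by $q_*q^*\sM$. Now the K\"unneth formula gives
\begin{equation*}
\R(\iota'\times\iota'')_*q_*q^*\sM\cong q_*(\R\iota'_*\sM'\boxtimes\R\iota''_*\La).
\end{equation*}
The compactly supported cohomology of this complex on $\{x\}\times\A^1$ is
\begin{equation*}
(\R\iota'_*\sM')_x\otimes\R\Gamma_c(\A^1,\R\iota''_*\La).
\end{equation*}
The second factor is the cone of the isomorphism $\R\Gamma_{\{0\}}(\A^1,\La)\to\R\Gamma_c(\A^1,\La)$, so it is zero.

(ii) By proper base change, it suffices to show that $\sG$ has no compactly supported cohomology on the fiber over a $\bar k$-point of $D\times X$. For a fiber $E_{x_1}$ this is (C3). For any other non-empty fiber it follows from (i), by projecting along the $v_{i_0}$-axis.
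\end{proof}

\begin{proposition}\label{key}
Put $\sA=j_!\sF$. The identification {\rm\ref{kernel}(a)} over $U\times U$ extends uniquely to a morphism
\begin{equation*}
\theta:\R\pi_!\sG\tw\to\sH_\sA.
\end{equation*}
This morphism satisfies
\begin{equation*}
\theta(\pi_!(e\cup[X]))=1_\sA\qquad\text{and}\qquad\ev_\sA\circ\theta=\R\pi_!(\tr)\tw.
\end{equation*}
\end{proposition}
\begin{proof}
By \ref{vanishing}(ii), $\R\pi_!\sG$ is the extension by zero of its restriction to $U\times X$. By \ref{kernel}(b) and adjunction, a morphism $\R\pi_!\sG\tw\to\sH_\sA$ is therefore the same as a morphism between the restrictions to $U\times U$. This gives $\theta$.

The two sides of the first equality are elements of $\End(j_!\sF)=\End(\sF)$. The two sides of the second correspond to morphisms $\delta^*\R\pi_!\sG\tw\to\sK_X$, whose source is an extension by zero from $U$. So both equalities can be checked over $U\times U$, where they are \ref{kernel}(a).
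\end{proof}

\section{The conductor formula}

\subsection{}\label{L}
Until \ref{end}, the field $k$ is algebraically closed. Let $Y$ be a smooth curve, $\Sigma$ a finite set of closed points and $W=Y-\Sigma$. Let $\gamma$ be the inclusion of the complement of the diagonal in $Y\times Y$, and put $\sL=\R\gamma_*\La$. Purity gives a distinguished triangle $\delta_*\La\langle-1\rangle\to\La\to\sL\to$. On the diagonal it yields
\begin{equation}\label{gysin}
\La\to\sK_Y\to\sK_Y\otimes\sL\to,
\end{equation}
where the first arrow is the self-intersection class of the diagonal. Since $\h^0_\Sigma(Y,\La)=\h^1_\Sigma(Y,\La)=0$, we obtain
\begin{equation}\label{points}
\h^0_\Sigma(Y,\sK_Y\otimes\sL)=\h^0_\Sigma(Y,\sK_Y)=\bigoplus_{y\in\Sigma}\La\cdot[y].
\end{equation}

\begin{definition}\label{defloc}
Let $P$ be a scheme over $Y\times Y$ and $Z\subset P$ a closed subset lying over the diagonal. Let $Z_\Sigma$ be the part of $Z$ lying over $\Sigma$. A \emph{localization} of a class $u\in\h^0_Z(P,\sN)$ is a class in $\h^0_{Z_\Sigma}(P,\sN\otimes\sL)$ with the same image as $u$ in $\h^0_Z(P,\sN\otimes\sL)$.
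\end{definition}

Morphisms of complexes and pull-backs over $Y\times Y$ carry localizations to localizations. So do the two operations of \ref{operations}, by their functoriality. For $h_!$ one uses the projection formula $\R h_!(\sN\otimes\sL)=\R h_!\sN\otimes\sL$.

\begin{lemma}\label{unique}
Suppose that $\sN\in\dctf(P,\La)$ and that, above $W\times W$, the morphism $P\to Y\times Y$ is smooth and $\sN$ is lisse. Then every class in $\h^0_Z(P,\sN)$ has exactly one localization.
\end{lemma}
\begin{proof}
Work above $W\times W$. By smooth base change and the projection formula for lisse complexes, $\sN\otimes\sL$ is the derived direct image of its restriction to the complement of the inverse image of the diagonal. Hence all its cohomology groups with support in $Z-Z_\Sigma$ vanish. It follows that $\h^0_{Z_\Sigma}(P,\sN\otimes\sL)\to\h^0_Z(P,\sN\otimes\sL)$ is bijective.
\end{proof}

\subsection{}\label{lambda}
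Let $\sM\in\dctf(W,\La)$ be lisse, and let $\sB$ be its extension by zero to $Y$. By \ref{unique}, the class $1_\sB$ has a unique localization $u$. Using \eqref{points}, define $\lambda_y(\sM)\in\La$ by
\begin{equation*}
\ev_\sB(u)=\sum_{y\in\Sigma}\lambda_y(\sM)\,[y].
\end{equation*}
This is the localized characteristic class of (\cite{as} 5.2).

The element $\lambda_y(\sM)$ does not change when $Y$ is replaced by an \'etale neighborhood $Y'$ of $y$. Indeed, the diagonal of $Y'$ is open and closed in $Y'\times_YY'$. So, near that diagonal, $\sL$, $\sH_\sB$, $1_\sB$ and $\ev_\sB$ pull back to their analogues for $Y'$, and so does $u$ by uniqueness.

\begin{proposition}\label{push}
Let $f:X\to Y$, $S$ and $D$ be as in {\rm\ref{setting}}, except that $X$, of pure dimension $d$, need not be connected. Take $\Sigma=\{y\}$. Let $R$ be supported in $S$, and let $\sF$ be a complex satisfying {\rm(C1)--(C3)}. Shrink $Y$ around $y$ so that $\R f_{U!}\sF$ and $\R f_{U!}\La$ are lisse on $W$. Then
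\begin{equation*}
\lambda_y(\R f_{U!}\sF)-r\cdot\lambda_y(\R f_{U!}\La)=-r\deg z.
\end{equation*}
\end{proposition}
\begin{proof}
We first check that $P_R\to Y\times Y$ is smooth above $W\times W$, where $P_R=P_0$. Let $(x_1,x_2)\in V\times V$. Since $D\cap V$ has relative normal crossings, the morphism $(f,(b_i)_{i\in J})$ to $W\times\A^J$ is smooth near $x_2$. By base change, as for \eqref{chart}, the morphism $(\pr_1,f\circ\pr_2,(v_i)_{i\in J})$ from $P_0$ to $V\times W\times\A^J$ is smooth above a neighborhood of $(x_1,x_2)$. As $V\to W$ is smooth, the claim follows.

By \ref{unique}, the class $[X]$ on $P_R$ has a localization
\begin{equation*}
\xi_R\in\h^0_S(P_R,\sL\tw).
\end{equation*}
Then $e\cup\xi_R$ is a localization of $e\cup[X]$. Put $\sA=j_!\sF$ and $\zeta=\theta(\pi_!(e\cup\xi_R))$. By \ref{key} and \eqref{trace}, $\zeta$ is a localization of $1_\sA$, and
\begin{equation*}
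\ev_\sA(\zeta)=r\cdot\xi_R|_X\quad\text{in }\h^0_S(X,\sK_X\otimes\sL).
\end{equation*}
The complex $\sB=\R f_*\sA$ is the extension by zero of $\R f_{U!}\sF$. By \ref{kernel}(c), $(f\times f)_!\zeta$ is a localization of $1_\sB$, hence is the class $u$ of \ref{lambda}. Evaluating it by \ref{kernel}(c), we find
\begin{equation}\label{one}
\lambda_y(\R f_{U!}\sF)=r\cdot f_*(\xi_R|_X).
\end{equation}
Here $f_*:\h^0_S(X,\sK_X\otimes\sL)\to\h^0_y(Y,\sK_Y\otimes\sL)=\La$ is induced by $\R f_*\sK_X\to\sK_Y$. It sends the class of a zero-cycle to its degree. The same argument applies to the constant sheaf with $R=0$, by \ref{conditions}(b), and gives
\begin{equation}\label{two}
\lambda_y(\R f_{U!}\La)=f_*(\xi_0|_X).
\end{equation}

Finally, $E$ lies over $(y,y)$. By \ref{residual}, the classes $\varphi^*\xi_0$ and $\xi_R+\pr_1^*z$ are therefore two localizations of $\varphi^*[X]\in\h^0_{X\cup E}(P_R,\La\tw)$. They are equal by \ref{unique}. Restricting to $X$, we get
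\begin{equation}\label{three}
\xi_0|_X=\xi_R|_X+z.
\end{equation}
The proposition follows from \eqref{one}, \eqref{two} and \eqref{three}.
\end{proof}

\begin{proposition}[cf. \cite{ts2} 4.1]\label{curve}
In the situation of {\rm\ref{lambda}}, we have $\lambda_y(\sM)=-\dt_y\sM$.
\end{proposition}
\begin{proof}
Put $\varepsilon_y(\sM)=\lambda_y(\sM)+\dt_y\sM\in\La$. This element is unchanged on passing to an \'etale neighborhood of $y$.

Suppose first that $Y$ is an elliptic curve. The diagonal has self-intersection zero, so $\h^0(Y,\sK_Y)\to\h^0(Y,\sK_Y\otimes\sL)$ is injective by \eqref{gysin}. The classes $\ev_\sB(1_\sB)$ and $\sum\lambda_y(\sM)[y]$ have the same image under this map, hence are equal. By the Lefschetz formula, $\sum\lambda_y(\sM)=\chi_c(W,\sM)$. In genus one, the Grothendieck--Ogg--Shafarevich formula (\cite{sga5} X 7.1) reads $\chi_c(W,\sM)=-\sum\dt_y\sM$. Thus, on an elliptic curve,
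\begin{equation}\label{sum}
\sum_{y\in\Sigma}\varepsilon_y(\sM)=0.
\end{equation}

Taking $\sM=\La$ and a single point for $\Sigma$, we get $\varepsilon_y(\La)=0$. This then holds on every curve, since any two pointed smooth curves have a common \'etale neighborhood. Now apply \ref{push} with $f=\id$ and $R=0$, as \ref{conditions}(b) allows. We obtain $\varepsilon_y(\sM)=0$ whenever $\sM$ is a bounded complex of lisse sheaves of free $\La$-modules that are tame at $y$.

In general, use an \'etale coordinate to identify the henselization of $Y$ at $y$ with that of $\A^1$ at $0$, and let $K$ be its fraction field. The restriction of $\sM$ to $K$ is represented by a bounded complex of finite free $\La$-modules with an action of a finite Galois group $G$ over $K$ (\cite{sga45} Rapport 4.6). By the theorem of Katz and Gabber (\cite{katz} 1.4.1), every $G$-torsor over $K$ extends to a $G$-torsor over $\Gm$ that is tame at $\infty$. So our complex extends to a complex $\sM'$ of lisse sheaves of free $\La$-modules on $\Gm$, tame at $\infty$. The isomorphism between $\sM$ and $\sM'$ over $K$ is defined on a punctured \'etale neighborhood, whence $\varepsilon_y(\sM)=\varepsilon_0(\sM')$.

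Choose $m\in\{2,3\}$ different from $\ell$. On an elliptic curve $C$, one of the Weierstrass coordinates is a separable morphism $h:C\to\mathbb P^1$ of degree $m$. After adding a constant, we may assume that $h$ is \'etale over $0$. Apply \eqref{sum} to $h^*\sM'$. The points over $\infty$ contribute zero by the tame case, so $m\,\varepsilon_0(\sM')=0$. Since $m$ is invertible in $\La$, the proposition follows.
\end{proof}

\subsection{}\label{end}
\emph{Proof of Theorem {\rm\ref{main}}.} By \ref{conditions}(a), the sheaf $\sF$ satisfies (C1)--(C3). By \eqref{ccz}, we have to show that the left side of \eqref{formula} equals $r\deg z$. Extend scalars to $\bar k$, choose a point over $y$, and shrink the curve around it. This changes neither number, since the degree is taken over $k(y)$. By proper base change, $\R\Gamma_c(U_{\bar\eta},\sF)$ is the stalk of $\R f_{U!}\sF$ at $\bar\eta$, and likewise for $\La$. By \ref{curve} and \ref{push}, the left side of \eqref{formula} is therefore
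\begin{equation*}
-\lambda_y(\R f_{U!}\sF)+r\cdot\lambda_y(\R f_{U!}\La)=r\deg z.
\end{equation*}
This proves the theorem.\hfill$\Box$

\section{Complement on the refined characteristic class}

\subsection{}\label{refined}
We return to a perfect field $k$ and to the notation of \S4, with $\sF$ an isoclinic clean sheaf of conductor $R$. No morphism to a curve is given. Divide the components of $D$ into two divisors $S$ and $T$, with $R$ supported in $S$, and put $V=X-S$. We recall Tsushima's class $C_S(j_!\sF)$, together with the facts that make up its definition (\cite{ts2} 3.13--3.15; \cite{hu} 7.1--7.10).

Let $\beta:(X\times X)^\dagger\to X\times X$ be the fiber product of the blow-ups of the $D_i\times D_i$ with $D_i\subset T$. A dagger denotes the inverse image by $\beta$. In particular, $S^\dagger\subset X^\dagger$ lie over the diagonal. Forgetting the $v_i$ with $D_i\subset S$ defines a morphism $\pi^\dagger:P_R\to(X\times X)^\dagger$. It is an open immersion above $V\times V$, and it embeds $X$ as a closed subscheme. Consider the inclusions
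\begin{equation*}
(V\times V)^\dagger\xrightarrow{\ j_2\ }(V\times X)^\dagger\xrightarrow{\ j_1\ }(X\times X)^\dagger.
\end{equation*}
In our notation, Tsushima's complex is
\begin{equation*}
\sH^\dagger=j_{1!}\R j_{2*}\bigl((\R\pi^\dagger_!\sG\tw)|_{(V\times V)^\dagger}\bigr).
\end{equation*}
Its restriction to $X$ is the extension by zero of $\sG\tw|_V$. So $\tr$ induces a morphism $\ev^\dagger:\sH^\dagger|_X\to\sK_X$.

There is an isomorphism $\sH_{j_!\sF}\cong\R\beta_*\sH^\dagger$ extending the identity over $U\times U$. Hence $\h^0_{X^\dagger}((X\times X)^\dagger,\sH^\dagger)=\End(\sF)$, and we let $1^\dagger$ be the class of the identity. Let $\sL^\dagger$ be the derived direct image of $\La$ from the complement of $X^\dagger$. Define localizations as in \ref{defloc}, replacing the diagonal of $Y$, $\Sigma$ and $\sL$ by $X^\dagger$, $S^\dagger$ and $\sL^\dagger$. Then $1^\dagger$ has a unique localization $u^\dagger$, and by definition
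\begin{equation*}
C_S(j_!\sF)=\ev^\dagger(u^\dagger|_X)\in\h^0_S(X,\sK_X\otimes\sL^\dagger)\cong\h^0_S(X,\sK_X).
\end{equation*}

\begin{theorem}\label{refinedformula}
We have $C_S(j_!\sF)-r\cdot C_S(j_!\La)=-r\,z$ in $\h^0_S(X,\sK_X)$.
\end{theorem}

The right side is the expanded form of the localized Chern class in (\cite{hu} 8.2); see (\cite{hu} 8.21). There the formula is proved when $S\cap T=\emptyset$ or $r=1$.

\begin{proof}
Consider a non-empty fiber of $\pi^\dagger$ over a $\bar k$-point of $(S\times X)^\dagger$. It is either a fiber of $E\to R$, or an affine space ruled by lines as in \ref{vanishing}(i), with $D_{i_0}\subset S$. By (C3) and \ref{vanishing}(i), the complex $\R\pi^\dagger_!\sG$ vanishes on $(S\times X)^\dagger$. By adjunction, the identity over $(V\times V)^\dagger$ extends to a morphism
\begin{equation*}
\theta^\dagger:\R\pi^\dagger_!\sG\tw\to\sH^\dagger.
\end{equation*}
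After enlarging the support to $X^\dagger$, we have $\theta^\dagger(\pi^\dagger_!(e\cup[X]))=1^\dagger$. Indeed, both sides lie in $\End(\sF)$ and they agree over $U\times U$. Moreover, $\ev^\dagger\circ\theta^\dagger|_X$ is the morphism induced by $\tr$. Indeed, the two agree on $V$, and their source is an extension by zero from $V$.

Above $V\times V$, the morphism $\pi^\dagger$ is an open immersion. There the pull-back of $\sL^\dagger$ to $P_R$ is a derived direct image from the complement of a closed set containing the diagonal. As in \ref{unique}, each class with coefficients in $\La\tw$ and support in $X$ or in $X\cup E$ has a unique localization. Let $\xi_R$ be that of $[X]$. Then $\theta^\dagger(\pi^\dagger_!(e\cup\xi_R))$ is a localization of $1^\dagger$, hence equals $u^\dagger$. By \eqref{trace},
\begin{equation*}
C_S(j_!\sF)=r\cdot\xi_R|_X,\qquad\text{and likewise}\qquad C_S(j_!\La)=\xi_0|_X.
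\end{equation*}
Since $E$ lies over $S^\dagger$, Lemma \ref{residual} and the uniqueness of localizations give $\varphi^*\xi_0=\xi_R+\pr_1^*z$. Restricting to $X$ proves the formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{as} A. Abbes and T. Saito, \emph{The characteristic class and ramification of an $\ell$-adic \'etale sheaf}, Invent. Math. 168 (2007), 567--612.
\bibitem{rc} A. Abbes and T. Saito, \emph{Ramification and cleanliness}, Tohoku Math. J. 63 (2011), 775--853.
\bibitem{sga4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.
\bibitem{bxy} K. Bao, J. Xiong and E. Yang, \emph{Characteristic cycles and non-acyclicity classes for constructible \'etale sheaves}, arXiv:2610.25732.
\bibitem{sga45} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.
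\bibitem{fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{sga1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
\bibitem{sga5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$} (SGA 5), Lecture Notes in Math. 589, Springer, 1977.
\bibitem{hu} H. Hu, \emph{Refined characteristic class and conductor formula}, arXiv preprint, August 2014.
\bibitem{ks} K. Kato and T. Saito, \emph{Ramification theory for varieties over a perfect field}, Ann. of Math. 168 (2008), 33--96.
\bibitem{katz} N. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986), no. 4, 69--106.
\bibitem{saito} T. Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu 8 (2009), 769--829.
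\bibitem{cond} T. Saito, \emph{Characteristic cycles and the conductor of direct image}, J. Amer. Math. Soc. 34 (2021), 369--410.
\bibitem{micro} T. Saito, \emph{Characteristic cycles of constructible sheaves and microlocalization}, arXiv:2607.17026.
\bibitem{sxy} T. Saito, J. Xiong and E. Yang, \emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.
\bibitem{ts1} T. Tsushima, \emph{On localizations of the characteristic classes of $\ell$-adic sheaves of rank 1}, RIMS K\^oky\^uroku Bessatsu B12 (2009), 193--207.
\bibitem{ts2} T. Tsushima, \emph{On localizations of the characteristic classes of $\ell$-adic sheaves and conductor formula in characteristic $p>0$}, Math. Z. 269 (2011), 411--447.
\bibitem{yz} E. Yang and Y. Zhao, \emph{Cohomological Milnor formula and Saito's conjecture on characteristic classes}, arXiv:2209.11086.
\end{thebibliography}
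\end{document}
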